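\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title[The sharp threshold for the Kawasaki dynamics]{The Sharp Threshold for Optimal Mixing of the Kawasaki Dynamics on Bounded-Degree Graphs}
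\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dynamical threshold of the fixed-magnetization ferromagnetic Ising model on graphs of maximum degree $\Delta$. Kuchukova, Pappik, Perkins, and Yap showed that the global Kawasaki dynamics can be exponentially slow when the magnetization is below a value $\eta_u$ given by the uniqueness threshold of the $\Delta$-regular tree. We prove that at every magnetization above $\eta_u$, and at all magnetizations at high temperature, the dynamics mix in $O(n\log n)$ steps on every $n$-vertex graph of maximum degree $\Delta$. This proves their optimal-mixing conjecture and extends it up to the slow-mixing regime. We also show that the Glauber dynamics mix in $O(n\log n)$ steps on all such graphs whenever the external field exceeds the tree uniqueness threshold. The proofs use a new extremal property of the tree, a comparison between cluster flips and single-site updates, and a transfer of log-Sobolev inequalities to fixed magnetization.
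\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices. For $\sigma\in\Omega=\{+1,-1\}^V$, write $|\sigma|^+$ for the number of $+1$ spins and $m_G(\sigma)$ for the number of monochromatic edges. The ferromagnetic Ising model with inverse temperature $\beta\ge0$ and external field $\lambda>0$ is the distribution
\[
\mu_{G,\beta,\lambda}(\sigma)\propto\lambda^{|\sigma|^+}e^{\beta m_G(\sigma)} .
\]
Given $\eta\in(-1,1)$, let $k=\lfloor n(1+\eta)/2\rfloor$ and $\Omega_k=\{\sigma:|\sigma|^+=k\}$. Conditioning on $\Omega_k$ gives the \emph{fixed-magnetization} model $\hmu_{G,\beta,\eta}$, which does not depend on $\lambda$.

Each model has a standard Markov chain. The \emph{Glauber dynamics} for $\mu_{G,\beta,\lambda}$ resample the spin of a uniformly random vertex given all other spins. The (global) \emph{Kawasaki dynamics} for $\hmu_{G,\beta,\eta}$ propose to exchange the spins of a uniformly random $+1$ vertex and a uniformly random $-1$ vertex, and accept according to the Metropolis rule. The \emph{mixing time} is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of stationarity. We ask when these chains mix rapidly on the whole class $\G_\Delta$ of graphs of maximum degree at most $\Delta$.

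The candidate thresholds come from the infinite $\Delta$-regular tree $\T_\Delta$. Let $\beta_u=\ln\frac{\Delta}{\Delta-2}$. For $\beta>\beta_u$ there is $\lambda_u>1$ such that $\T_\Delta$ has a unique Gibbs measure exactly when $|\log\lambda|>\log\lambda_u$. For $\beta\le\beta_u$ uniqueness always holds, and we set $\lambda_u=1$. Let $\eta_u$ be the mean spin of a vertex in the plus measure on $\T_\Delta$ at $\lambda=\lambda_u$.

For $\beta<\beta_u$, Mossel and Sly~\cite{MS} proved that the Glauber dynamics mix in $O(n\log n)$ steps on $\G_\Delta$. For $\beta>\beta_u$ and $|\log\lambda|>\log\lambda_u$, Can, van der Hofstad, and Kumagai~\cite{CHK} proved the same bound on random regular graphs. At fixed magnetization, Carlson, Davies, Kolla, and Perkins~\cite{CDKP} located the threshold for efficient sampling on $\G_\Delta$, and conjectured that the Kawasaki dynamics mix in $O(n\log n)$ steps whenever sampling is tractable.

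The closest work to ours is that of Kuchukova, Pappik, Perkins, and Yap~\cite{KPPY}. For $\beta>\beta_u$ they showed that the worst-case mixing time over $\G_\Delta$ is $e^{\Omega(n)}$ for the Glauber dynamics if $|\log\lambda|<\log\lambda_u$, and for the Kawasaki dynamics if $|\eta|<\eta_u$. The latter refutes the low-temperature part of the conjecture in~\cite{CDKP}. In the other direction, they bounded the mixing time of the Kawasaki dynamics by $O(n^2)$ when $\beta<\beta_u$ or $|\eta|>\eta_a$. Here $\eta_a\ge\eta_u$ corresponds to a field $\lambda_a$ above which the partition function is zero-free under all pinnings, and they showed that $\lambda_a>\lambda_u$ for some $\Delta$ and $\beta$. They conjectured that $O(n^2)$ can be replaced by $O(n\log n)$ \cite[Conjecture 1.4]{KPPY}, and asked what happens between the two thresholds \cite[Question 1.3]{KPPY}.

Our main result gives the optimal bound all the way to $\eta_u$.

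\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$, $\beta\ge0$, and $\eta\in(-1,1)$. The following hold for the Kawasaki dynamics for $\hmu_{G,\beta,\eta}$, uniformly over $G\in\G_\Delta$ as $n\to\infty$.
\begin{enumerate}
\item If $\beta<\beta_u$, or if $\beta\ge\beta_u$ and $|\eta|>\eta_u$, then the log-Sobolev constant is $\Omega(1/n)$ and the mixing time is $O(n\log n)$.
\item If $\beta\ge\beta_u$ and $|\eta|=\eta_u$, then the mixing time is $e^{o(n)}$.
\end{enumerate}
\end{theorem}

Together with~\cite{KPPY}, this shows that the worst-case mixing time is exponential if and only if $|\eta|<\eta_u$. The order $n\log n$ cannot be improved: on the edgeless graph the chain is the Bernoulli--Laplace model, where a coupon-collector argument gives a matching lower bound.

We deduce Theorem~\ref{thm:main} from the corresponding result for the Glauber dynamics. It answers \cite[Question 1.3]{KPPY} for every $\lambda\neq\lambda_u$.

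\begin{theorem}\label{thm:glauber}
Fix $\Delta\ge3$, $\beta\ge0$, and $\lambda$ with $|\log\lambda|>\log\lambda_u$. For all $G\in\G_\Delta$, the Glauber dynamics for $\mu_{G,\beta,\lambda}$ have log-Sobolev constant $\Omega(1/n)$ and mixing time $O(n\log n)$.
\end{theorem}

Both results rest on the fact that the tree is the worst case for weak spatial mixing in an external field. We write $B(u,r)$ for the ball of radius $r$ about $u$.

\begin{theorem}\label{thm:wsm}
Under the assumptions of Theorem~\ref{thm:glauber}, there are $C,c>0$ such that for all $G\in\G_\Delta$, all $u\in V$ and $r\ge0$, and all configurations $\xi,\xi'$ on $V\setminus B(u,r)$,
\[
\big|\mu_{G,\beta,\lambda}(\sigma_u=+1\mid\xi)-\mu_{G,\beta,\lambda}(\sigma_u=+1\mid\xi')\big|\le Ce^{-cr}.
\]
\end{theorem}

In particular, every infinite graph of maximum degree $\Delta$ has a unique Gibbs measure at these parameters.

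Different thresholds are relevant for particular graphs. Under a spectral condition, which holds on random regular graphs of large degree at some $\beta>\beta_u$, conservative dynamics mix rapidly at all magnetizations~\cite{BBD,AKV}; see also~\cite{GPY}. For fixed-size independent sets, the analogue of Theorem~\ref{thm:main}(1) is due to Jain, Michelen, Pham, and Vuong~\cite{JMPV}.

Our constants deteriorate very quickly near the threshold, and we do not determine the order of the mixing time at the threshold itself.

\begin{question}
Is the worst-case mixing time over $\G_\Delta$ polynomial for the Kawasaki dynamics at $|\eta|=\eta_u$, and for the Glauber dynamics at $\lambda=\lambda_u>1$?
\end{question}

\subsection{Overview of Techniques}
The fast-mixing proof in~\cite{KPPY} starts from spectral independence of the Ising model under arbitrary pinnings. This is unavailable near $\lambda_u$, since pinning neighbors to $-1$ can cancel the field; see~\cite{SST,KPPY}. We never estimate correlations close to a vertex pinned against the field.

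\subsubsection{Spatial Mixing}
Let $\lambda>\lambda_u$. We first show that a vertex at a sufficiently large constant distance from the boundary has nonnegative mean spin, whatever the boundary condition. We delete edges one at a time, using an identity of Thompson~\cite{Thompson}. Krinsky~\cite{Krinsky} and Carlson et al.~\cite{CDKP} used this identity to bound the magnetization from above when all fields are positive. The new point is to allow a vertex a lower field for each edge that it has lost, which lets the induction run against the field. The sign property then yields Theorem~\ref{thm:wsm}. It also shows that, under a distant boundary condition, a set is exponentially less likely to be all minus than all plus.

\subsubsection{Glauber Dynamics}
We bound entropy by the cost of flipping minus clusters in the Edwards--Sokal coupling. This step uses the edge localization of Chen, Ju, Miao, Yin, and Zhang~\cite{CJMYZ}, an instance of the framework of~\cite{CE}, with which they proved optimal mixing of the Swendsen--Wang dynamics in a field. We then explore a cluster breadth-first and resample a growing neighborhood of the explored set. The first few steps are bounded by single-site updates. The remaining steps are bounded by a small multiple of the cost of cluster flips, and so can be absorbed.

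Blanca, Gheissari, Park, and Zhang~\cite{BGPZ} also compare cluster dynamics with Glauber dynamics by exploring clusters under weak spatial mixing. They obtain $n\,\mathrm{polylog}(n)$ mixing for the Potts model on random regular graphs in the uniqueness regime. In our setting the clusters may percolate, and the absorption step is what avoids logarithmic losses.

\subsubsection{Kawasaki Dynamics}
We find a linear-size set of conditionally i.i.d.\ spins and treat it as a reservoir. Averaging over the reservoir turns swaps into single-site flips, at a field determined by the density of the reservoir. We show that this field stays within $O(n^{-1/2})$ of its equilibrium value unless the Dirichlet form is large. This gives a log-Sobolev inequality with a bounded defect, which we remove with a weak Poincar\'e inequality in the sense of~\cite{RW}.

\subsection{Outline}
Section~\ref{sec:prelim} lists the known results that we use. Theorems~\ref{thm:wsm}, \ref{thm:glauber}, and~\ref{thm:main} are proved in Sections~\ref{sec:wsm}, \ref{sec:glauber}, and~\ref{sec:kawasaki}, respectively.

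\section{Preliminaries}\label{sec:prelim}

Throughout, $\Delta\ge3$ and $\beta\ge0$ are fixed and $G\in\G_\Delta$. We put $\lambda=e^{2h}$ and abbreviate $\mu_h=\mu_{G,\beta,\lambda}$ and $\hmu=\hmu_{G,\beta,\eta}$. We write $\mu[F]$ for an expectation and $B(A,r)$ for the set of vertices within distance $r$ of $A$. The letters $C,c$ denote positive constants that do not depend on $G$ and may change from line to line.

\subsection{Ising Model on the Infinite Tree}
Let $\theta=\tanh(\beta/2)$ and $\varphi(x)=\artanh(\theta\tanh x)$. The function $\varphi$ is odd and nondecreasing, and $|\varphi|\le\beta/2$. Uniqueness holds on $\T_\Delta$ if and only if $x=h+(\Delta-1)\varphi(x)$ has exactly one solution \cite[Chapter 12]{Georgii}. Thus $\lambda_u=e^{2h_u}$, where
\begin{equation}\label{eq:hu}
h_u=\max_{x\ge0}\big((\Delta-1)\varphi(x)-x\big).
\end{equation}
The mean spin in the plus measure is $\eta^+_h=\tanh(x+\varphi(x))$, where $x$ is the largest solution. It is continuous and increasing in $h\in[0,\infty)$, and $\eta_u=\eta^+_{h_u}$.

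\begin{theorem}[{\cite[Theorem 3]{CDKP}}]\label{thm:extremal}
For $G\in\G_\Delta$ and $h\ge0$, we have $\sum_v\mu_h[\sigma_v]\le\eta^+_hn$.
\end{theorem}

\subsection{Correlation Inequalities}
A \emph{ferromagnet} is a measure proportional to $\exp(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_vg_v\sigma_v)$ with all $J_{uv}\ge0$. We denote its expectations by $\langle\cdot\rangle_g$. The measure $\mu_h$ has $J\equiv\beta/2$ and $g\equiv h$. Infinite couplings and fields are understood as limits; in particular, a pinned vertex has field $\pm\infty$. We use three classical inequalities.
\begin{itemize}
\item (FKG~\cite{FKG}) Increasing functions are nonnegatively correlated.
\item (Griffiths--Ginibre~\cite{Ginibre}) For $A\subset V$ we have $|\langle\prod_{v\in A}\sigma_v\rangle_g|\le\langle\prod_{v\in A}\sigma_v\rangle_{|g|}$.
\item (GHS~\cite{GHS}) If $g\ge0$, then $s\mapsto\langle\sigma_u\rangle_{sg}$ is concave on $[0,\infty)$.
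\end{itemize}
Suppose that an edge $uv$ has coupling $\beta/2$, and let a prime denote the model with this edge deleted. Since $e^{\beta\sigma_u\sigma_v/2}\propto1+\theta\sigma_u\sigma_v$,
\begin{equation}\label{eq:edge}
\langle\sigma_u\rangle=\frac{\langle\sigma_u\rangle'+\theta\langle\sigma_v\rangle'}{1+\theta\langle\sigma_u\sigma_v\rangle'} .
\end{equation}

\subsection{Mixing Times}
Let $\sigma^u$ be $\sigma$ with the spin at $u$ flipped, and let $\sigma^{uw}$ be $\sigma$ with the spins at $u$ and $w$ exchanged. Put $\nabla_uF(\sigma)=F(\sigma^u)-F(\sigma)$ and $\nabla_{uw}F(\sigma)=F(\sigma^{uw})-F(\sigma)$, and define
\[
\cE_h(F)=\sum_u\mu_h[(\nabla_uF)^2],\qquad \cD(F)=\frac1n\sum_{u,w}\hmu[(\nabla_{uw}F)^2].
\]
For bounded $h$, a flip or a swap changes the weight of a configuration by a bounded factor. Hence the Dirichlet forms of the Glauber and Kawasaki dynamics are within constant factors of $\cE_h/n$ and $\cD/n$.

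For $f\ge0$ let $\Ent_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$. The \emph{log-Sobolev constant} of a chain with stationary distribution $\pi$ is the largest $\alpha$ such that $\alpha\Ent_\pi F^2$ is at most the Dirichlet form of $F$, for all $F$. Taking $F=1+\epsilon F'$ with $\epsilon\to0$ turns any entropy inequality below into the corresponding variance inequality. We will also use the entropy inequality $\nu[\psi]\le\KL(\nu\|\mu)+\log\mu[e^\psi]$.

\begin{lemma}\label{lem:mixing}
For either chain, if the log-Sobolev constant is $\Omega(1/n)$, then the mixing time is $O(n\log n)$.
\end{lemma}

\begin{proof}
We first check that all eigenvalues of the transition matrix $P$ are at least $-1+c$. For the Glauber dynamics they are nonnegative. For the Kawasaki dynamics, let $\sigma_u=+1$ and $\sigma_v=\sigma_w=-1$ with $v\ne w$. The states $x=\sigma$, $y=\sigma^{uv}$, and $z=\sigma^{uw}$ are pairwise adjacent, and
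\[
2F(x)=(F(x)+F(y))+(F(x)+F(z))-(F(y)+F(z)).
\]
Square this and average over the $\Theta(n^3)$ choices of $u,v,w$. Each transition has probability $\Theta(n^{-2})$ and lies in $O(n)$ such triangles, so $\hmu[F^2]\le C\,\hmu[F\,(I+P)F]$, as required.

Every eigenvalue $x$ therefore satisfies $|x|\le e^{-c(1-x)/2}$. So the $L^2$ distance to stationarity after $t$ steps is at most that of the continuous-time chain at time $ct/2$. The latter is small after time $O(\alpha^{-1}\log\log(1/\min\pi))$ by \cite[Theorem 3.7]{DSC}, and $\log(1/\min\pi)=O(n)$.
\end{proof}

We need two known log-Sobolev inequalities.

\begin{theorem}[\cite{CLV1,CLV2}; see also \cite{BD}]\label{thm:hightemp}
Let $\beta<\beta_u$ and let $I\subset\mathbb R$ be compact. There is $C$ such that $\Ent_{\mu_h}F^2\le C\cE_h(F)$ for all $G\in\G_\Delta$, $h\in I$, and $F$.
\end{theorem}

\begin{theorem}[Lee--Yau \cite{LY}]\label{thm:LY}
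Let $\pi$ be uniform on the configurations of $t$ spins of which exactly $a$ are $+1$, where $\kappa\le a/t\le1-\kappa$. Then $\Ent_\pi F^2\le\frac{C_\kappa}{t}\sum_{u,w}\pi[(\nabla_{uw}F)^2]$.
\end{theorem}

Finally, for $\Lambda\subset V$ let $\Pi_\Lambda F=\mu_h[F\mid\sigma_{V\setminus\Lambda}]$ and $\cV_\Lambda(F)=\mu_h[(F-\Pi_\Lambda F)^2]$. If $h$ and $|\Lambda|$ are bounded, the conditional law on $\Lambda$ is within a constant factor of uniform, so
\begin{equation}\label{eq:local}
\cV_\Lambda(F)\le C_{|\Lambda|}\sum_{u\in\Lambda}\mu_h[(\nabla_uF)^2].
\end{equation}

\section{Weak Spatial Mixing}\label{sec:wsm}

In this section we fix $h>h_u$. All couplings equal $\beta/2$, and the fields $g$ may vary from vertex to vertex. We begin with the sign property.

\begin{proposition}\label{prop:sign}
There is $R_0=R_0(\Delta,\beta,h)$ such that the following holds for all $G\in\G_\Delta$ and $u\in V$. If $g\ge h$ on $B(u,R_0)$, with $g$ arbitrary elsewhere, then $\langle\sigma_u\rangle_g\ge0$.
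\end{proposition}

\begin{proof}
By continuity we may assume that $g$ is finite. Define
\[
y_0=\max\{h/\Delta,\ \beta/2\},\qquad y_{r+1}=\max\{h/\Delta,\ \varphi((\Delta-1)y_r-h)\}.
\]
The recursion is monotone and $y_1\le y_0$, so the sequence is nonincreasing. Suppose that $y_r>h/\Delta$ for all $r$. Then the numbers $x_r=(\Delta-1)y_r-h$ satisfy $\varphi(x_r)=y_{r+1}>0$, so they are positive. But \eqref{eq:hu} gives $x_{r+1}=(\Delta-1)\varphi(x_r)-h\le x_r-(h-h_u)$, a contradiction. Hence $y_{R_0}=h/\Delta$ for some $R_0$.

Call $(G,g)$ \emph{$r$-admissible at $u$} if
\[
g_w\ge h-(\Delta-\deg_Gw)\,y_r\qquad\text{for all }w\in B_G(u,r).
\]
Let $L_u=\artanh\langle\sigma_u\rangle_g$. We claim that $r$-admissibility at $u$ implies
\begin{equation}\label{eq:claim}
L_u\ge h-\Delta y_r .
\end{equation}
The case $r=R_0$ is the proposition. We prove \eqref{eq:claim} for all graphs by induction on $r$ and, for fixed $r$, by induction on $\deg u$. If $u$ is isolated, then $L_u=g_u$ and the claim holds.

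Otherwise, delete an edge $uv$ to obtain $G'$. Let $L'_u,L'_v$ refer to $(G',g)$. Note that adding a constant to the field at a vertex $w$ adds the same constant to $L_w$. Since $u$ has lost an edge, $(G',g-y_r\one_u)$ is $r$-admissible at $u$. The inner induction gives
\[
L'_u\ge h-(\Delta-1)y_r .
\]
If $r\ge1$, then $(G',g-y_{r-1}\one_v)$ is $(r-1)$-admissible at $v$, because $v$ has lost an edge, $y_r\le y_{r-1}$, and $B_{G'}(v,r-1)\subset B_G(u,r)$. So $L'_v\ge h-(\Delta-1)y_{r-1}$, and therefore
\[
\varphi(L'_v)\ge-y_r .
\]
For $r=0$ the same bound holds because $\varphi\ge-\beta/2$.

Now apply \eqref{eq:edge}. If its numerator is nonnegative, then $L_u\ge0\ge h-\Delta y_r$. If the numerator is negative, we use the FKG inequality $\langle\sigma_u\sigma_v\rangle'\ge\langle\sigma_u\rangle'\langle\sigma_v\rangle'$ in the denominator to get
\[
\langle\sigma_u\rangle\ge\frac{\langle\sigma_u\rangle'+\theta\langle\sigma_v\rangle'}{1+\theta\langle\sigma_u\rangle'\langle\sigma_v\rangle'}=\tanh\big(L'_u+\varphi(L'_v)\big)\ge\tanh(h-\Delta y_r).\qedhere
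\]
\end{proof}

The next lemma contains Theorem~\ref{thm:wsm}, since the case $\lambda<1$ follows by reversing all spins. For $r\ge R_0$ set
\[
\delta_r=(1-2^{-\Delta}\tanh h)^{r-R_0}.
\]

\begin{lemma}\label{lem:wsm}
If $r\ge R_0$ and $g\ge h$ on $B(u,r)$, then
\[
(1-\delta_r)\langle\sigma_u\rangle_{|g|}\le\langle\sigma_u\rangle_g\le\langle\sigma_u\rangle_{|g|}.
\]
Consequently, if $B(u,r)\subset\Lambda$ and the fields on $\Lambda$ lie in $[h,\infty]$, then changing the boundary condition on $V\setminus\Lambda$ changes $\langle\sigma_u\rangle$ by at most $\delta_r$.
\end{lemma}

\begin{proof}
The upper bound is the Griffiths--Ginibre inequality. We prove the lower bound for all graphs by induction on $r$. The case $r=R_0$ is Proposition~\ref{prop:sign}.

Suppose that $g\ge h$ on $B(u,r+1)$. For a spanning subgraph of $G$, put $e_w=\langle\sigma_w\rangle_g-(1-\delta_r)\langle\sigma_w\rangle_{|g|}$. By induction, $e_w\ge0$ for every $w\in B_G(u,1)$ in every such subgraph. In particular $\langle\sigma_w\rangle_g\ge0$.

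Delete all edges at $u$, so that $e_u=\delta_r\tanh g_u\ge\delta_r\tanh h$. Then restore them one at a time. When $uv$ is restored, the numerator in \eqref{eq:edge} is nonnegative and $\langle\sigma_u\sigma_v\rangle'_g\le\langle\sigma_u\sigma_v\rangle'_{|g|}$. Therefore
\[
e_u\ge\frac{e'_u+\theta e'_v}{1+\theta\langle\sigma_u\sigma_v\rangle'_{|g|}}\ge\frac{e'_u}2 .
\]
In $G$ we thus have $e_u\ge2^{-\Delta}\delta_r\tanh h\ge(\delta_r-\delta_{r+1})\langle\sigma_u\rangle_{|g|}$, which completes the induction. The last assertion holds because $|g|$ is the same for all boundary conditions.
\end{proof}

We also need the sign property for sets of arbitrary size.

\begin{lemma}\label{lem:sets}
Let $\emptyset\ne A\subset V$ and $\Lambda\supset B(A,2R_0+1)$. For every configuration $\xi$ on $V\setminus\Lambda$,
\[
\mu_h(\sigma_A\equiv-1\mid\xi)\le e^{-2h|A|}\,\mu_h(\sigma_A\equiv+1\mid\xi).
\]
\end{lemma}

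\begin{proof}
Pin $V\setminus\Lambda$ to $\xi$. Merge $A$ into a single vertex $a$ with field $0$, keeping parallel edges and deleting loops. The lemma is equivalent to $\langle\sigma_a\rangle\ge0$ in this multigraph.

We show that $\langle\sigma_u\rangle\ge0$ in every spanning subgraph of the multigraph, for every $u$ with $\dist_G(u,A)\le R_0+1$. We use induction on the number of edges.

Suppose first that $\dist_G(u,A)=R_0+1$. Conditioned on $\sigma_a$, the model is an Ising model on a subgraph of $G$ with $A$ and $V\setminus\Lambda$ pinned. Neither set meets $B_G(u,R_0)$, so Proposition~\ref{prop:sign} applies. Now suppose that $\dist_G(u,A)\le R_0$. If $u$ is isolated, the claim holds because its field is nonnegative. Otherwise, apply \eqref{eq:edge} to an edge at $u$. Both terms in the numerator are nonnegative by induction.
\end{proof}

The constants $R_0$ and $\delta_r$ obtained for one value of $h$ remain valid in all three statements for every larger value.

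\section{Rapid Mixing of the Glauber Dynamics}\label{sec:glauber}

By Lemma~\ref{lem:mixing} and symmetry, Theorem~\ref{thm:glauber} follows from the next result.

\begin{theorem}\label{thm:lsi}
Let $I\subset(h_u,\infty)$ be compact. There is $C=C(\Delta,\beta,I)$ such that $\Ent_{\mu_h}F^2\le C\cE_h(F)$ for all $G\in\G_\Delta$, $h\in I$, and $F$.
\end{theorem}

We fix $h\in I$, and by Theorem~\ref{thm:hightemp} we may assume that $\beta>0$. Let $\Prob$ be the Edwards--Sokal coupling~\cite{ES}: sample $\sigma\sim\mu_h$, and declare each monochromatic edge \emph{open} independently with probability $p=1-e^{-\beta}$. Let $\omega$ be the set of open edges. The components of $(V,\omega)$ are called \emph{clusters}. Given $\omega$, the clusters receive independent spins, and a cluster $\gamma$ is minus with probability $1/(1+e^{2h|\gamma|})$. Conditioning on an edge being closed or open sets its coupling to $0$ or $\infty$, respectively.

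Let $\gamma_v$ be the cluster of $v$, and let $\sigma^\gamma$ be $\sigma$ with all spins in $\gamma$ flipped. For a fixed function $F$ on $\Omega$, define
\[
Q_v=\E\big[\one\{\sigma_v=-1\}\,(F(\sigma)-F(\sigma^{\gamma_v}))^2\big].
\]
We will show that $\Ent F^2\le C\sum_vQ_v$ and that $\sum_vQ_v\le C\cE_h(F)$.

\subsection{From Entropy to Cluster Flips}
This subsection only uses $h>0$. Lemma~\ref{lem:factor} is an entropy form of the Swendsen--Wang estimate in~\cite{CJMYZ}. We include a short proof of the conditional version that we need. Let $I_e$ be the indicator that the edge $e$ is monochromatic.

\begin{lemma}\label{lem:transport}
Let $\mu$ be a ferromagnet on $G$ with couplings in $[0,\infty]$ and constant field $h>0$. For every probability measure $\nu\ll\mu$,
\[
\sum_e(\nu[I_e]-\mu[I_e])^2\le\frac{8\Delta}{h}\KL(\nu\|\mu).
\]
\end{lemma}

\begin{proof}
Put
\[
t_e=\frac h{4\Delta}(\nu[I_e]-\mu[I_e]),\qquad\psi=\sum_et_eI_e,\qquad a_v=\frac12\sum_{e\ni v}|t_e|\le\frac h8,\qquad\ell=\sum_va_v\sigma_v .
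\]
Write $\mu^f$ for the probability measure proportional to $e^f\mu$. For $|r|\le1$, the measure $\mu^{r\ell}$ is a ferromagnet with fields $g\ge h/2$. The GHS inequality gives $\sum_wg_w\Cov(\sigma_u,\sigma_w)\le\langle\sigma_u\rangle_g\le1$. The covariance matrix of $\mu^{r\ell}$ has nonnegative entries by FKG, so its norm is at most $2/h$.

For $s\in[0,1]$, both $\ell+s\psi$ and $\ell-s\psi$ are increasing. By FKG for $\mu^{-\ell}$ and $\mu^{\ell}$, the measure $\mu^{s\psi}$ lies between these two measures in the stochastic order. So does $\mu$. Writing $\psi=\frac12(\ell+\psi)-\frac12(\ell-\psi)$, we get
\[
\mu^{s\psi}[\psi]-\mu[\psi]\le\mu^{\ell}[\ell]-\mu^{-\ell}[\ell]=\int_{-1}^1\Var_{\mu^{r\ell}}(\ell)\,dr\le\frac4h\sum_va_v^2\le\frac{2\Delta}h\sum_et_e^2 .
\]
Integrating over $s$ bounds $\log\mu[e^{\psi-\mu[\psi]}]$ by the same quantity. The entropy inequality now gives
\[
\frac{4\Delta}h\sum_et_e^2=\nu[\psi]-\mu[\psi]\le\KL(\nu\|\mu)+\frac{2\Delta}h\sum_et_e^2,
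\]
which rearranges to the claim.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\Prob'$ be $\Prob$ conditioned on the states of the edges outside a set $E_0\subset E$. For every $f:\Omega\to[0,\infty)$,
\[
\Ent'f\le C\,\E'[\Ent'(f\mid\omega)].
\]
The same inequality holds with variance in place of entropy.
\end{lemma}

\begin{proof}
We may assume that $f>0$. Take independent uniform variables $U_e\in[0,1]$, and for $s\in[0,p]$ let $\omega_s=\{e\in E_0:I_e=1,\ U_e\le s\}$. Then $\omega_p$ can be identified with $\omega\cap E_0$. Let $\mu_s$ be the law of $\sigma$ given the process up to time $s$. It has field $h$, infinite couplings on $\omega_s$, and weight $e^\beta(1-s)\ge1$ for each monochromatic edge of $E_0\setminus\omega_s$. So it is a ferromagnet.

Let $M_s=\mu_s[f]$ and $\nu_s=f\mu_s/M_s$. Define
\[
\phi(s)=\E'[\Ent_{\mu_s}f]=\E'[M_s\KL(\nu_s\|\mu_s)]=\E'[f\log f]-\E'[M_s\log M_s].
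\]
An edge $e\in E_0\setminus\omega_s$ is added at rate $\mu_s[I_e]/(1-s)$. When it is added, the martingale $M_s$ is multiplied by $r_e=\nu_s[I_e]/\mu_s[I_e]$. Hence
\[
-\phi'(s)=\frac1{1-s}\,\E'\Big[M_s\sum_{e\in E_0\setminus\omega_s}\mu_s[I_e]\,(r_e\log r_e-r_e+1)\Big].
\]
We have $r\log r-r+1\le(r-1)^2$, and $\mu_s[I_e]\ge1/2$ by the Griffiths--Ginibre inequality. So each summand is at most $2(\nu_s[I_e]-\mu_s[I_e])^2$. Lemma~\ref{lem:transport} gives $-\phi'\le(16\Delta e^\beta/h)\phi$, and therefore $\phi(0)\le C\phi(p)$.
\end{proof}

\begin{lemma}\label{lem:clusters}
We have $\Ent_{\mu_h}F^2\le C\sum_vQ_v$. Moreover, for every $\Lambda\subset V$,
\[
\cV_\Lambda(F)\le C\sum_{u\in B(\Lambda,1)}Q_u .
\]
\end{lemma}

\begin{proof}
Given $\omega$, the law of the cluster spins is a product measure, so entropy and variance tensorize. Let $\Var_\gamma$ and $\Ent_\gamma$ act on the spin of one cluster $\gamma$. Then $\Var_\gamma F$ is at most the probability that $\gamma$ is minus times $(F(\sigma)-F(\sigma^\gamma))^2$. The two-point log-Sobolev inequality \cite[Theorem A.2]{DSC} gives
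\[
\Ent_\gamma F^2\le\frac{2h|\gamma|}{\tanh(h|\gamma|)}\Var_\gamma F\le C|\gamma|\Var_\gamma F .
\]
The first assertion follows from Lemma~\ref{lem:factor} with $E_0=E$.

For the second, let $E_0$ be the set of edges meeting $\Lambda$, and let $\omega'=\omega\setminus E_0$. Let $S$ be the union of the components of $(V,\omega')$ that meet $B(\Lambda,1)$. Given $\sigma_{V\setminus\Lambda}$, the set $\omega'$ is independent of $\sigma_\Lambda$. Since $\Lambda\subset S$,
\[
\cV_\Lambda(F)=\E\Var(F\mid\omega',\sigma_{V\setminus\Lambda})\le\E\Var(F\mid\omega',\sigma_{V\setminus S}).
\]
No edge of $E_0\cup\omega'$ leaves $S$, so given $\omega'$ the configurations inside and outside $S$ are independent. Apply the variance form of Lemma~\ref{lem:factor} to $F$ with the spins outside $S$ frozen. This bounds the right side by $C\,\E\sum_{\gamma\subset S}\Var_\gamma F$. Every cluster in $S$ meets $B(\Lambda,1)$, which proves the claim.
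\end{proof}

\subsection{Exploring a Cluster}
We explore $\gamma_v$ by breadth-first search, with ties broken by a fixed order. Each step tests an edge from a discovered vertex to an undiscovered one, and the latter is discovered if the edge is open.

Let $\mathcal T_j(v)$ be the set of possible transcripts of the search, stopped at the moment when the $j$th vertex is discovered. (The first vertex is $v$.) For $\tau\in\mathcal T_j(v)$, let $A_\tau$ be the set of discovered vertices, and let $[\tau]$ be the event that the search begins with $\tau$. For fixed $j$ and $v$ these events are disjoint. Define
\[
W_\tau=\one_{[\tau]}\big(\one\{\sigma_v=-1\}+e^{-2hj}\one\{\sigma_v=+1\}\big).
\]

\begin{lemma}\label{lem:explore}
There is $R=R(\Delta,\beta,I)$ such that for all $\tau\in\mathcal T_j(v)$, all $\Lambda\supset B(A_\tau,R-1)$, and all configurations $\xi$ on $V\setminus\Lambda$,
\[
\E[W_\tau\mid\xi]\le2e^{-hj}\,\Prob([\tau]).
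\]
\end{lemma}

\begin{proof}
Choose $R\ge2R_0+2$ such that $(1+2e^\beta\delta_{R-2})^{\Delta+1}\le e^{\min I}$. Let $Z$ be the set of closed edges in $\tau$. The open edges in $\tau$ form a spanning tree of $A_\tau$, so
\[
\Prob([\tau]\mid\sigma)=p^{j-1}\,\one\{\sigma\text{ is constant on }A_\tau\}\prod_{e\in Z}e^{-\beta I_e}.
\]
The last product deletes the edges of $Z$. Applying Lemma~\ref{lem:sets} to the graph $G-Z$, we obtain
\[
\Prob([\tau],\sigma_v=-1\mid\xi)\le e^{-2hj}\,\Prob([\tau],\sigma_v=+1\mid\xi).
\]
It remains to show that $\Prob([\tau],\sigma_v=+1\mid\xi)\le e^{hj}\,\Prob([\tau],\sigma_v=+1)$.

Reveal $\sigma_v$ and then the tested edges in order. This writes the left side as a product of at most $\Delta j+1$ conditional probabilities, each of the form $x$, $px$, or $1-px$. Here $x$ is the probability, given $\xi$, that a vertex of $B(A_\tau,1)$ is plus in a subgraph of $G$ in which the previously discovered vertices are pinned to $+1$. Let $x_0$ be the same probability without conditioning on $\xi$. Then $x_0\ge1/2$, and $|x-x_0|\le\delta_{R-2}$ by Lemma~\ref{lem:wsm}. Since $1-px_0\ge e^{-\beta}$, conditioning on $\xi$ multiplies each factor by at most $1+2e^\beta\delta_{R-2}$. The choice of $R$ finishes the proof.
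\end{proof}

We also need to know that few searches reach a given vertex early.

\begin{lemma}\label{lem:count}
For every $\omega$ and $w$, there are at most $N_j=\Delta^2j^{2+\log_2j}$ vertices $v$ such that $w$ is among the first $j$ vertices discovered from $v$.
\end{lemma}

\begin{proof}
In this proof, distances and balls refer to $(V,\omega)$. Let
\[
S_r=\{v:\dist(v,w)=r,\ |B(v,r-1)|\le j\}.
\]
Each vertex to be counted lies in $S_r$ for some $0\le r<j$. For $r\le2$ we have $|S_r|\le\Delta^2$.

For $r\ge3$ put $r'=\lfloor r/2\rfloor+1$. Given $v\in S_r$, let $v'$ lie on a geodesic from $v$ to $w$, at distance $r'$ from $w$. Then $B(v',r'-1)\subset B(v,r-1)$, so $v'\in S_{r'}$. Also $v\in B(v',r'-1)$, because $r-r'\le r'-1$. Thus $|S_r|\le j|S_{r'}|$. Since $r'-2\le(r-2)/2$, at most $1+\log_2j$ iterations reduce $r$ to at most $2$. Summing over $r$ gives the bound.
\end{proof}

\subsection{From Cluster Flips to Single-Site Updates}

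\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
By Lemma~\ref{lem:clusters}, it suffices to show that $\sum_vQ_v\le C\cE_h(F)$.

For $\tau\in\mathcal T_j(v)$ let $\Lambda_\tau=B(A_\tau,R)$. If $j\ge2$, let $\tau^-\in\mathcal T_{j-1}(v)$ be the initial segment of $\tau$. If $j=1$, set $\Lambda_{\tau^-}=\emptyset$. Define
\[
D_\tau=\Pi_{\Lambda_{\tau^-}}F-\Pi_{\Lambda_\tau}F .
\]
By orthogonality, $\mu_h[D_\tau^2]\le\cV_{\Lambda_\tau}(F)$. For $j\ge2$, the function $D_\tau$ depends only on the spins outside $\Lambda_{\tau^-}$, and $\Lambda_{\tau^-}\supset B(A_\tau,R-1)$. Lemma~\ref{lem:explore} therefore gives
\begin{equation}\label{eq:WD}
\E[W_\tau D_\tau^2]\le Ce^{-hj}\,\Prob([\tau])\,\cV_{\Lambda_\tau}(F).
\end{equation}
This also holds for $j=1$, since then $W_\tau\le1$ and $\Prob([\tau])=1$.

Given $\omega$, let $\gamma=\gamma_v$ and $s=|\gamma|$, and let $\tau_1,\dots,\tau_s$ be the successive transcripts of the search from $v$. The function $\Pi_{\Lambda_{\tau_s}}F$ takes the same value at $\sigma$ and at $\sigma^\gamma$. By telescoping and the Cauchy--Schwarz inequality,
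\[
(F(\sigma)-F(\sigma^\gamma))^2=\Big(\sum_{j=1}^s\big(D_{\tau_j}(\sigma)-D_{\tau_j}(\sigma^\gamma)\big)\Big)^2\le4\sum_{j=1}^sj^2\big(D_{\tau_j}(\sigma)^2+D_{\tau_j}(\sigma^\gamma)^2\big).
\]
If $\gamma$ is minus in $\sigma$, then $\Prob(\sigma,\omega)=e^{-2hs}\,\Prob(\sigma^\gamma,\omega)$, and $e^{-2hs}\le e^{-2hj}$ for $j\le s$. Changing variables in the terms that involve $\sigma^\gamma$ and using \eqref{eq:WD}, we get
\[
Q_v\le4\sum_{j\ge1}j^2\sum_{\tau\in\mathcal T_j(v)}\E[W_\tau D_\tau^2]\le C\sum_{j\ge1}j^2e^{-hj}\sum_{\tau\in\mathcal T_j(v)}\Prob([\tau])\,\cV_{\Lambda_\tau}(F).
\]

Sum this over $v$, and split the sum over $j$ at a constant $K$. For $j\le K$ we have $\Lambda_\tau\subset B(v,K+R)$. By \eqref{eq:local}, these terms contribute at most $C_K\cE_h(F)$.

For $j>K$, Lemma~\ref{lem:clusters} bounds $\cV_{\Lambda_\tau}(F)$ by $C\sum_{u\in B(A_\tau,R+1)}Q_u$. For each $u$, Lemma~\ref{lem:count} gives
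\[
\sum_v\sum_{\tau\in\mathcal T_j(v)}\Prob([\tau])\,\one\{u\in B(A_\tau,R+1)\}\le|B(u,R+1)|\,N_j\le\Delta^{R+2}N_j .
\]
Therefore
\[
\sum_vQ_v\le C_K\cE_h(F)+C\Big(\sum_{j>K}j^2e^{-hj}N_j\Big)\sum_uQ_u ,
\]
where $C$ does not depend on $K$. The series converges because $N_j=e^{o(j)}$. Choose $K$ so that the coefficient of $\sum_uQ_u$ is at most $1/2$, and move this term to the left side.
\end{proof}

\section{Rapid Mixing of the Kawasaki Dynamics}\label{sec:kawasaki}

Until Section~\ref{sec:critical} we assume the hypotheses of Theorem~\ref{thm:main}(1). By Lemma~\ref{lem:mixing}, our task is to prove that
\begin{equation}\label{eq:goal}
\Ent_{\hmu}F^2\le C\cD(F).
\end{equation}
Constants now depend on $\Delta,\beta,\eta$, and $n$ is large. We will only use that $|k-n(1+\eta)/2|\le1$, so by reversing spins we may assume that $\eta\ge0$.

Let $X=|\sigma|^+$, and let $h_0$ be the field with $\mu_{h_0}[X]=k$. It is bounded, since $k/n$ is bounded away from $0$ and $1$. If $\beta\ge\beta_u$, fix $h_*>h_u$ with $\eta^+_{h_*}<\eta$. Then $h_0>h_*$ by Theorem~\ref{thm:extremal}. If $\beta<\beta_u$, set $h_*=-\infty$. In both cases, Theorems~\ref{thm:lsi} and~\ref{thm:hightemp} give
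\begin{equation}\label{eq:gc}
\Ent_{\mu_h}\Phi^2\le C\cE_h(\Phi)\qquad\text{for bounded }h\ge h_*,\text{ and in particular for }h=h_0 .
\end{equation}

For functions on $\Omega_k$, write $\|F\|^2=\cD(F)+\hmu[F^2]$. The product rule for $\nabla_{uw}$ gives the following \emph{cutoff rule}. If functions $\chi_i$ satisfy $\sum_i\chi_i^2\le1$ and $\sum_i(\nabla_{uw}\chi_i)^2=O(1/n)$ uniformly, then
\begin{equation}\label{eq:cutoff}
\sum_i\|\chi_iF\|^2\le C\|F\|^2 .
\end{equation}

\subsection{The Reservoir}
Choose greedily a set $J$ of at least $cn$ vertices, all of the same degree $d$ and at pairwise distance at least $3$. For $\sigma\in\Omega$, define the \emph{reservoir}
\[
T=\{v\in J:\text{all neighbors of }v\text{ have spin }+1\}
\]
and the \emph{label} $Y=(T,\sigma_{V\setminus T})$. The set $T$ does not depend on the spins in $J$. So the configurations with a given label are obtained by choosing the spins in $T$ freely. Define the following functions of the label:
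\[
t=|T|,\qquad a=k-|\sigma_{V\setminus T}|^+,\qquad b=t-a .
\]
Each of them changes by $O(1)$ under a flip or a swap.

Under $\mu_h(\cdot\mid Y)$, the spins in $T$ are i.i.d., and are plus with probability $q_h=1/(1+e^{-2h-\beta d})$. Under $\hmu(\cdot\mid Y)$, they are uniform subject to having $a$ pluses and $b$ minuses. Hence, for $a,b\ge0$,
\begin{equation}\label{eq:rho}
\rho_h(y):=\frac{\hmu(Y=y)}{\mu_h(Y=y)}=\frac{\binom taq_h^a(1-q_h)^b}{\mu_h(X=k)} .
\end{equation}

We first show that the reservoir cannot run out of either spin at low cost.

\begin{lemma}\label{lem:reservoir}
There is $\kappa>0$ such that $n\,\hmu[\one\{\min(a,b)\le2\kappa n\}F^2]\le C\|F\|^2$ for all $F$.
\end{lemma}

\begin{proof}
Fix $v\in J$. Let $P$ be an event prescribing some of the spins in $B(v,1)$, and let $P'$ prescribe one more, say $\sigma_u=s$. For $\sigma\in P\setminus P'$, at least $cn$ vertices $w\notin B(v,1)$ have spin $s$, and $\sigma^{uw}\in P'$ for each of them. Averaging the inequality $F(\sigma)^2\le2F(\sigma^{uw})^2+2(\nabla_{uw}F(\sigma))^2$ over these $w$ gives
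\[
\hmu[\one_PF^2]\le C\hmu[\one_{P'}F^2]+\frac Cn\sum_w\hmu[(\nabla_{uw}F)^2].
\]
Apply this at most $\Delta+1$ times, starting with $P=\Omega_k$ and ending with the event $\{v\in T,\ \sigma_v=+1\}$. Summing over $v\in J$, we find $c_0>0$ such that
\[
c_0n\,\hmu[F^2]\le\hmu[aF^2]+\cD(F).
\]
Ending instead with $\sigma_v=-1$ gives the same inequality with $b$ in place of $a$.

Let $\kappa=c_0/6$. If $F$ is supported on $\{a\le3\kappa n\}$, then $n\hmu[F^2]\le C\cD(F)$. Apply this to $\psi(a/n)F$, where $\psi$ is Lipschitz, takes values in $[0,1]$, equals $1$ up to $2\kappa$, and vanishes from $3\kappa$ on. Then use \eqref{eq:cutoff}, and repeat the argument for $b$.
\end{proof}

Call a label \emph{good} if $a,b\ge\kappa n$, and \emph{regular} if $a,b\ge\kappa n/2$. A label obtained from a good one by a flip or a swap is regular. On regular labels, define the \emph{empirical field}
\[
H=\tfrac12\big(\log(a/b)-\beta d\big),\qquad\text{so that }q_H=a/t .
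\]
It is bounded, and it changes by $O(1/n)$ under a flip or a swap. Put $U=n(H-h_0)^2$ on good labels, and $U=n$ on all others. Finally, fix a function $\chi\in[0,1]$ of $\min(a,b)/n$ that vanishes up to $\kappa$ and equals $1$ from $2\kappa$ on, such that $\chi$ is Lipschitz.

\begin{lemma}\label{lem:density}
On good labels, $e^{-C(1+U)}\le\rho_{h_0}\le C$.
\end{lemma}

\begin{proof}
By Stirling's formula, on good labels the numerator of \eqref{eq:rho} at $h=h_0$ lies between $cn^{-1/2}e^{-CU}$ and $Cn^{-1/2}$. So it suffices to show that $\mu_{h_0}(X=k)=\Theta(n^{-1/2})$. This probability is the mean of the numerator under $\mu_{h_0}$.

The vertices of $J$ have disjoint neighborhoods, each of which is all plus with probability at least $c$ given all other spins. So $t$ dominates a binomial variable with parameters $|J|$ and $c$. The numerator is at most $C/\sqrt{t+1}$, and the upper bound follows.

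For the lower bound, \eqref{eq:gc} gives $\Var_{\mu_{h_0}}X\le Cn$. Since $\mu_{h_0}[X\mid Y]=k-a+tq_{h_0}$, with probability at least $1/2$ we have both $t\ge cn$ and $|a-tq_{h_0}|\le C\sqrt n$. On this event the numerator is at least $cn^{-1/2}$.
\end{proof}

\subsection{From Swaps to Flips}
Write $y\to_uy'$ if there is $\sigma\in\Omega$ with label $y$ such that $u\notin T$, $\sigma_u=+1$, and $\sigma^u$ has label $y'$. Flips in $T$ do not change the label, and every other flip is of this form or is the reverse of one. So for bounded $h$ and any function $\Phi$ of the label,
\begin{equation}\label{eq:labelform}
\cE_h(\Phi)\le C\sum_u\mu_h\Big[\max_{y':\,Y\to_uy'}(\Phi(Y)-\Phi(y'))^2\Big],
\end{equation}
where an empty maximum is $0$. For $F:\Omega_k\to\mathbb R$, define
\[
\tilde F(y)=\hmu[F\mid y],\qquad\bar F(y)=\hmu[F^2\mid y]^{1/2},\qquad\Gamma_u(y)=\frac1n\sum_{x\in B(u,1)}\sum_w\hmu[(\nabla_{xw}F)^2\mid y].
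\]
All three are set to $0$ if $\hmu(Y=y)=0$. Note that $\sum_u\hmu[\Gamma_u]\le(\Delta+1)\cD(F)$.

\begin{lemma}\label{lem:coupling}
If $y$ is regular and $y\to_uy'$, then $(f(y)-f(y'))^2\le C\Gamma_u(y)$ for $f=\tilde F$ and for $f=\bar F$.
\end{lemma}

\begin{proof}
Let $\zeta\sim\hmu(\cdot\mid y)$, and let $T$ and $T'$ be the reservoirs of $y$ and $y'$. We construct $\zeta'\sim\hmu(\cdot\mid y')$ by at most two swaps.

If $T'=T$, swap $u$ with a uniformly random minus vertex of $T$. Otherwise $T'=T\setminus\{v\}$, where $v$ is the unique neighbor of $u$ in $J$, and $y'$ prescribes a spin $s$ at $v$. If $\zeta_v\ne s$, first swap $v$ with a uniformly random vertex of $T$ that has spin $s$. Whether or not this swap is needed, the result has law $\hmu(\cdot\mid y,\sigma_v=s)$ by symmetry. This law has bounded density with respect to $\hmu(\cdot\mid y)$. Then swap $u$ with a uniformly random minus vertex of $T'$.

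In both cases $\zeta'$ has the required law, again by symmetry. Each random vertex is chosen from at least $cn$ candidates, so $\E(F(\zeta)-F(\zeta'))^2\le C\Gamma_u(y)$. The lemma follows from Jensen's inequality for $\tilde F$ and from Minkowski's inequality for $\bar F$.
\end{proof}

If $F$ is supported on good labels, define its \emph{lift} $F_h=\bar F\sqrt{\rho_h}$, extended by $0$ to all other labels. This is a function on $\Omega$, and $\mu_h[F_h^2\psi(Y)]=\hmu[F^2\psi(Y)]$ for every $\psi$.

\begin{lemma}\label{lem:lift}
If $F$ is supported on good labels and $h$ is bounded, then
\[
\cE_h(F_h)\le C\big(\|F\|^2+n\,\hmu[(H-h)^2F^2]\big).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:labelform}, only pairs $y\to_uy'$ with at least one good label contribute, and then both labels are regular. Increasing $a$ by one with $b$ fixed multiplies the right side of \eqref{eq:rho} by $q_h(t+1)/(a+1)=(q_h/q_H)(1+O(1/n))$. The analogous statement holds for $b$. Hence
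\[
|\log\rho_h(y')-\log\rho_h(y)|\le C(|H(y)-h|+1/n).
\]
Together with Lemma~\ref{lem:coupling}, this gives
\[
(F_h(y)-F_h(y'))^2\le C\rho_h(y)\Big(\Gamma_u(y)+\bar F(y)^2\big((H(y)-h)^2+n^{-2}\big)\Big).
\]
Integrating against $\mu_h$ turns the factor $\rho_h$ into an expectation under $\hmu$. Summing over $u$ proves the lemma.
\end{proof}

\subsection{Confining the Empirical Field}
The next lemma says that a distribution with the correct magnetization cannot be nearly stationary for the Glauber dynamics at the wrong field. It covers fields below $h_u$, where \eqref{eq:gc} is not available.

\begin{lemma}\label{lem:field}
Let $h$ be bounded. Suppose that $\mu_h[\Phi^2]=1$ and $|\mu_h[X\Phi^2]-k|=O(\sqrt n)$. Then
\[
n(h-h_0)^2\le C(\cE_h(\Phi)+1).
\]
\end{lemma}

\begin{proof}
Suppose first that $h\ge h_*$. We have $\cE_h(e^{sX/2})\le Cns^2\mu_h[e^{sX}]$ for all real $s$. So Herbst's argument applied to \eqref{eq:gc} gives $\log\mu_h[e^{s(X-\mu_h[X])}]\le Cns^2$. By the entropy inequality and \eqref{eq:gc},
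\[
(\mu_h[X\Phi^2]-\mu_h[X])^2\le Cn\Ent_{\mu_h}\Phi^2\le Cn\,\cE_h(\Phi).
\]
On the other hand, FKG gives $\frac d{dh}\mu_h[X]=2\Var X\ge\frac12\sum_v\Var\sigma_v\ge cn$ for bounded fields. Thus $|\mu_h[X]-k|\ge cn|h-h_0|$, and the claim follows.

Now suppose that $h<h_*$, so that $\beta\ge\beta_u$. It suffices to show that $\cE_h(\Phi)\ge cn$. Let $\delta_r$ be as in Lemma~\ref{lem:wsm} for the field $h_*$, and fix $r$ with $\eta^+_{h_*}+\delta_r<\eta$. For $v\in V$ let $\Pi=\Pi_{B(v,r)}$, taken with respect to $\mu_h$. Monotonicity in the field and Lemma~\ref{lem:wsm} give $\Pi\sigma_v\le\mu_{h_*}[\sigma_v]+\delta_r$ for every boundary condition. Also, by Cauchy--Schwarz,
\[
\mu_h[\Phi^2(\sigma_v-\Pi\sigma_v)]=\mu_h[(\Phi^2-(\Pi\Phi)^2)(\sigma_v-\Pi\sigma_v)]\le4\,\cV_{B(v,r)}(\Phi)^{1/2}.
\]
Sum over $v$, and use \eqref{eq:local} and Theorem~\ref{thm:extremal}. This yields
\[
\eta n-O(\sqrt n)\le\sum_v\mu_h[\Phi^2\sigma_v]\le(\eta^+_{h_*}+\delta_r)n+C\sqrt{n\,\cE_h(\Phi)} ,
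\]
so $\cE_h(\Phi)\ge cn$.
\end{proof}

\begin{lemma}\label{lem:confine}
For all $F:\Omega_k\to\mathbb R$, we have $\hmu[UF^2]\le C\|F\|^2$.
\end{lemma}

\begin{proof}
Since $U\le Cn$, Lemma~\ref{lem:reservoir} bounds $\hmu[U(1-\chi^2)F^2]$. To bound $\hmu[U\chi^2F^2]$, we localize $H$ on the scale $n^{-1/2}$. Let $\psi(x)=\cos(\pi x/2)\one\{|x|\le1\}$, so that $\sum_{i\in\mathbb Z}\psi(x-i)^2=1$. For $i\in\mathbb Z$ set
\[
h_i=h_0+i/\sqrt n,\qquad F^{(i)}=\chi\,\psi\big(\sqrt n(H-h_i)\big)\,F,\qquad w_i=\hmu[(F^{(i)})^2].
\]
A swap changes $\sqrt nH$ by $O(n^{-1/2})$, so \eqref{eq:cutoff} gives $\sum_i\|F^{(i)}\|^2\le C\|F\|^2$.

Fix $i$ with $w_i>0$. Then $h_i$ is bounded, and $|H-h_i|\le n^{-1/2}$ on the support of $F^{(i)}$. Let $\Phi$ be the lift of $F^{(i)}$ at the field $h_i$, divided by $\sqrt{w_i}$. By Lemma~\ref{lem:lift}, $w_i\cE_{h_i}(\Phi)\le C\|F^{(i)}\|^2$. On the support of $\Phi$,
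\[
\mu_{h_i}[X\mid Y]=k+t(q_{h_i}-q_H)=k+O(\sqrt n).
\]
So Lemma~\ref{lem:field} applies, and gives $i^2w_i\le C\|F^{(i)}\|^2$. Since $U\le2i^2+2$ on the support of $F^{(i)}$, summing over $i$ completes the proof.
\end{proof}

\subsection{The Log-Sobolev Inequality}
We now prove \eqref{eq:goal} in two weakened forms, and then combine them.

\begin{lemma}\label{lem:defective}
For all $F:\Omega_k\to\mathbb R$, we have $\Ent_{\hmu}F^2\le C\|F\|^2$.
\end{lemma}

\begin{proof}
Entropy is convex and homogeneous, so $\Ent F^2\le\Ent(\chi^2F^2)+\Ent((1-\chi^2)F^2)$. Since $\min\hmu\ge e^{-Cn}$, the last term is at most $Cn\,\hmu[(1-\chi^2)F^2]$. This is at most $C\|F\|^2$ by Lemma~\ref{lem:reservoir}. By \eqref{eq:cutoff}, we may therefore assume that $F$ is supported on good labels. Then
\[
\Ent_{\hmu}F^2=\hmu[\Ent(F^2\mid Y)]+\Ent_{\hmu}\bar F^2=\hmu[\Ent(F^2\mid Y)]+\Ent_{\mu_{h_0}}F_{h_0}^2-\hmu[F^2\log\rho_{h_0}].
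\]
The first term on the right is at most $C\cD(F)$ by Theorem~\ref{thm:LY}. The second is at most $C(\|F\|^2+\hmu[UF^2])$ by \eqref{eq:gc} and Lemma~\ref{lem:lift}. The third is at most $C\hmu[(1+U)F^2]$ by Lemma~\ref{lem:density}. Lemma~\ref{lem:confine} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $L\ge1$ and $n\ge L^2$. If $|F|\le1$, then $\Var_{\hmu}F\le C_L\cD(F)+C/L^2$, where $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $\chi_L=\chi\cdot\min\{1,(2-\sqrt U/L)_+\}$. This function of the label changes by at most $C/(L\sqrt n)$ under a flip. On its support the label is good and $U\le4L^2$, so $\rho_{h_0}\ge e^{-CL^2}$ there by Lemma~\ref{lem:density}. For $y\to_uy'$, Lemma~\ref{lem:coupling} and the bound $|\tilde F|\le1$ give
\[
\big(\chi_L(y)\tilde F(y)-\chi_L(y')\tilde F(y')\big)^2\le C\chi_L(y)^2\Gamma_u(y)+\frac C{L^2n}.
\]
By \eqref{eq:gc} and \eqref{eq:labelform}, it follows that
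\[
\Var_{\mu_{h_0}}(\chi_L\tilde F)\le C\cE_{h_0}(\chi_L\tilde F)\le C_L\cD(F)+C/L^2 .
\]
Let $m=\mu_{h_0}[\chi_L\tilde F]\in[-1,1]$. Then
\[
\hmu[(F-m)^2]\le4\hmu(\chi_L<1)+\hmu[\one\{\chi_L=1\}\Var(F\mid Y)]+\hmu[\one\{\chi_L=1\}(\chi_L\tilde F-m)^2].
\]
Lemmas~\ref{lem:reservoir} and~\ref{lem:confine}, applied to the constant function, bound the first term by $C/n+C/L^2$. Theorem~\ref{thm:LY} bounds the second by $C\cD(F)$. The third is at most $C\Var_{\mu_{h_0}}(\chi_L\tilde F)$, because $\rho_{h_0}\le C$ on good labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We first prove the Poincar\'e inequality $\Var_{\hmu}F\le C\cD(F)$. Consider $F\ge0$ with $\hmu(F=0)\ge1/2$ and $\hmu[F^2]=1$. We claim that $\cD(F)\ge c$.

We may assume that $\cD(F)\le1$. Then $\hmu[F^2\log F^2]\le C$ by Lemma~\ref{lem:defective}, so there is a constant $M$ with $\hmu[F^2\one\{F>M\}]\le1/2$. The function $F'=\min(F,M)$ has $\hmu[F'^2]\ge1/2$ and vanishes with probability at least $1/2$. Hence $\Var_{\hmu}F'\ge1/4$. Applying Lemma~\ref{lem:weak} to $F'/M$ gives
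\[
1/4\le C_L\cD(F)+CM^2/L^2 .
\]
Taking $L$ to be a large constant proves the claim. For a general $F$ with median $m$, apply the claim to multiples of $(F-m)_+$ and $(F-m)_-$ and add the results. This gives the Poincar\'e inequality.

Finally, Rothaus's inequality~\cite{Rothaus} states that $\Ent F^2\le\Ent(F-\hmu[F])^2+2\Var F$. With Lemma~\ref{lem:defective} and the Poincar\'e inequality, it yields \eqref{eq:goal}.
\end{proof}

\subsection{The Threshold Magnetization}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By symmetry let $\eta=\eta_u$. Fix a small $\epsilon>0$, and let $k'$ be the size corresponding to $\eta+\epsilon$. Primes will refer to the model on $\Omega_{k'}$. We let $M$ stand for any quantity of the form $\exp(O(\epsilon\log(1/\epsilon)n))$, and take $n$ large in terms of $\epsilon$.

Hamming balls of radius $3\epsilon n$ have size at most $M$, and weights vary by a factor of at most $M$ on them. Joining nearby states of $\Omega_k$ by shortest sequences of swaps therefore gives
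\begin{equation}\label{eq:near}
\sum_{\zeta\in\Omega_k}\hmu(\zeta)\max_{\zeta'}\,(F(\zeta)-F(\zeta'))^2\le M\cD(F),
\end{equation}
where $\zeta'$ ranges over the states of $\Omega_k$ within Hamming distance $3\epsilon n$ of $\zeta$.

Choose maps $\iota:\Omega_k\to\Omega_{k'}$ and $\jmath:\Omega_{k'}\to\Omega_k$, each of which changes $k'-k\le\epsilon n$ spins. Each map is at most $M$-to-one and changes weights by a factor of at most $M$. So the two partition functions agree up to a factor $M$, and each map pushes one measure forward to at most $M$ times the other. By \eqref{eq:near}, $\cD'(F\circ\jmath)\le M\cD(F)$ and $\hmu[(F-F\circ\jmath\circ\iota)^2]\le M\cD(F)$. Part (1) at the magnetization $\eta+\epsilon$ now gives
\[
\Var_{\hmu}F\le M\cD(F)+M\Var_{\hmu'}(F\circ\jmath)\le C_\epsilon M\cD(F).
\]
The smallest eigenvalue is at least $-1+c$, by the proof of Lemma~\ref{lem:mixing}. So the mixing time is at most $C_\epsilon n^2M$. Since $\epsilon$ is arbitrary, it is $e^{o(n)}$.
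\end{proof}

\end{document}
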